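# Nonradial solutions for $L^2$ supercritical constraint problems without oddness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $-\Delta u+\lambda u=g(u)$ in $\mathbb R^N$ under the constraint $\int_{\mathbb R^N}u^2=m$. The nonlinearity $g$ is continuous, superlinear at $0$, and has $L^2$ supercritical and Sobolev subcritical growth at $\pm\infty$. We prove that for every $N\ge2$ and every $m>0$ there are infinitely many nonradial solutions. We assume neither oddness of $g$, nor monotonicity, nor uniqueness or nondegeneracy of positive solutions. Earlier results on nonradial normalized solutions for nonhomogeneous $g$ require $N\ge4$ and $g$ odd. The proof is a degree argument for configurations of many bumps. It also gives continua of nonradial solutions over arbitrary compact intervals of frequencies.

MSC2020: 35J61, 35B06, 35Q55, 47H11

## 1. Introduction

This paper is concerned with standing waves $e^{i\lambda t}u(x)$ of nonlinear Schrödinger equations whose mass is prescribed. Given $N\ge2$ and $m>0$, we look for $(\lambda,u)\in\mathbb R\times H^1(\mathbb R^N)$ such that
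$$
-\Delta u+\lambda u=g(u)\quad\text{in }\mathbb R^N,\qquad \int_{\mathbb R^N}u^2=m. \tag{1.1}
$$
Solutions are critical points of $I(u)=\frac12\int|\nabla u|^2-\int G(u)$ on the $L^2$ sphere, where $G(s)=\int_0^sg$. We write $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$.

The basic result in the $L^2$ supercritical case is due to Jeanjean [9] and Bartsch and de Valeriola [2]. Ikoma and Tanaka [8] derived it from a deformation theorem on the constraint.

**Theorem 1.1** ([9, 2, 8]). *Assume*

**(g1)** *$g\in C(\mathbb R,\mathbb R)$;*

**(g2)** *for some $2+\frac4N<\alpha\le\beta<2^*$ and all $s\neq0$,*
$$0<\alpha G(s)\le g(s)s\le\beta G(s). \tag{1.2}$$

*Then (1.1) has a radial solution. If $g$ is odd, it has infinitely many radial solutions.*

The proofs use radial symmetry for compactness and oddness for the genus. It is natural to ask what survives without these two symmetries.

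For fixed $\lambda$, the question of nonradial solutions goes back to Berestycki and Lions [4, Section 10.8]. Bartsch and Willem [3] found such solutions among functions which change sign when two factors of $\mathbb R^N=\mathbb R^d\times\mathbb R^d\times\mathbb R^{N-2d}$, $d\ge2$, are exchanged. See also [16, 17, 13]. This device needs $N\ge4$ and $g$ odd. Jeanjean and Lu applied it to (1.1), in the $L^2$ subcritical case in [10] and, under a monotonicity condition, in the supercritical case in [11]. They obtain one nonradial solution for $N\ge4$, and multiple ones for $N=4$ or $N\ge6$.

A different construction, valid for all $N\ge2$, is due to Musso, Pacard and Wei [18]; see also [1]. They glue copies of a nondegenerate positive solution at a fixed frequency. For a pure power, scaling then gives solutions of (1.1). For general $g$ scaling is not available, and positive solutions need not be unique even for a sum of two powers [7]. For nonhomogeneous $g$ we know of no published result on nonradial solutions of (1.1) when $N=2,3$, or in any dimension when $g$ is not odd.

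We remove both restrictions. We also need (1.2) only near infinity:

**(g2′)** there are $2+\frac4N<\alpha\le\beta<2^*$ and $s_0,\gamma>0$ such that (1.2) holds for $|s|\ge s_0$, and $g(s)=O(|s|^{1+\gamma})$ as $s\to0$.

Let $D_k\subset O(2)$ be the symmetry group of the regular $k$-gon with a vertex on the positive $x_1$ axis, and let $\Gamma_k=D_k\times O(N-2)$. We say that $u$ is *of type $k$* if it is $\Gamma_k$-invariant, changes sign, and is not radially symmetric about any point.

**Theorem 1.2.** *Let $N\ge2$, $m>0$, and assume (g1), (g2′). For every sufficiently large $k$, problem (1.1) has a solution $(\lambda_k,u_k)$ with $u_k$ of type $k$. Moreover $\lambda_k\to\infty$ and $I(u_k)\to\infty$. In particular, (1.1) has infinitely many geometrically distinct nonradial solutions. Under (g2), the lower bound for $k$ does not depend on $m$.*

Condition (g2) implies (g2′). Thus the multiplicity statement of Theorem 1.1 holds without oddness, with nonradial solutions. Theorem 1.2 also covers, for every mass,
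$$g(s)=s_+^{p-1}-s_-^{q-1}+b|s|^{r-2}s,\qquad 2+\tfrac4N<p,q<2^*,\quad 2<r<\min\{p,q\},\quad b\in\mathbb R,$$
where $s_\pm=\max\{\pm s,0\}$. This includes the combined nonlinearities of [19] with a supercritical leading term. The hypotheses of [11] allow some nonlinearities which violate (1.2) near infinity, and we do not treat those.

Our solutions lie on continua. For positive solutions, continua in $\lambda$ were used in [12] to solve (1.1).

**Theorem 1.3.** *Let $N\ge2$. Assume (g1), and assume (1.2) for all $s\ne0$ with some $2<\alpha\le\beta<2^*$. Let $J\subset(0,\infty)$ be a compact interval. For every sufficiently large $k$ there is a compact connected set in $J\times H^1(\mathbb R^N)$ which projects onto $J$ and consists of solutions of $-\Delta u+\lambda u=g(u)$ of type $k$.*

*If $G(s)/G(-s)$ is bounded on $(0,\infty)$, for instance if $g$ is odd, the lower bound for $k$ does not depend on $J$.*

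Both theorems follow from a result which is uniform in the nonlinearity. Fix $2<\alpha\le\beta<2^*$ and $\gamma\in(0,1]$ with $\gamma<\alpha-2$. Define the convex set
$$\mathcal F=\Big\{f\in C([0,\infty)):\ F(1)=1,\ \ 0<\alpha F(s)\le sf(s)\le\beta F(s)\ \text{ for }s>0\Big\},\qquad F(s)=\int_0^sf.$$
For $h\in C(\mathbb R)$ and $\Lambda>0$ put
$$h_+(s)=h(s),\qquad h_-(s)=-\Lambda h(-s/\Lambda).$$
We call $(h,\Lambda)$ *$\varepsilon$-admissible* if there are $f_\pm\in\mathcal F$ with $|h_\pm(s)-f_\pm(s)|\le\varepsilon s^{1+\gamma}$ for all $s\ge0$. The number $\Lambda$ is the ratio of the heights of positive and negative bumps.

**Proposition 1.4.** *There are $\varepsilon_0,k_0,C_0>0$, depending only on $N,\alpha,\beta,\gamma$, with the following property. Let $k\ge k_0$ and let $J$ be a compact interval. Let $(h_\lambda,\Lambda_\lambda)$, $\lambda\in J$, be $\varepsilon_0$-admissible pairs such that $h_\lambda(s)$ is continuous in $(\lambda,s)$, $\Lambda_\lambda$ is continuous, and $\Lambda_\lambda\ge k^{-1/4}$.*

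*Then there is a compact connected set $\mathcal C\subset J\times H^1(\mathbb R^N)$ projecting onto $J$ such that, for each $(\lambda,u)\in\mathcal C$, $u$ is a bounded solution of $-\Delta u+u=h_\lambda(u)$ of type $k$ and*
$$C_0^{-1}k^2\le\|u\|_2^2\le C_0k^2,\qquad C_0^{-1}k^2\le\|\nabla u\|_2^2\le C_0k^2. \tag{1.3}$$

Let us explain the idea informally. Two bumps with signed heights $a,a'$ at distance $d$ attract each other with a force of order $aa'K(d)$, where $K$ is the Green function of $-\Delta+1$. We place $n+1$ positive bumps on each of $k$ rays, and one negative bump between the outer ends of any two adjacent rays.

The innermost bumps form a polygon of side $L$ under tension. Each ray carries about $1/k$ of this tension, so its bumps have spacing $L+\log k+O(1)$. The outer alternating polygon is under compression, and it balances the tension when its side is $L-\log\Lambda+O(1)$. By elementary geometry, these three lengths are compatible when
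$$\Big(\frac12-n\sin\frac\pi k\Big)L=\frac12\log k+\log\Lambda+O(1).$$
The unknown profiles of the bumps enter only through the term $O(1)$, which is dominated by $\log k$. We therefore need only the signs of the forces, and the Leray–Schauder degree can replace the implicit function theorem.

The arrangement of an inner polygon, rays and an alternating outer polygon is taken from [18], where $k$ is fixed and the outer sides contain many bumps. We let $k\to\infty$ instead, and keep every bump on a hyperplane of symmetry. The other main point is that the set of *all* positive radial solutions, for all nonlinearities in the weak closure of $\mathcal F$, is compact and isolated. This closure contains merely measurable functions, so we use Brock's continuous symmetrization [5] in place of moving planes.

In Section 2 we derive Theorems 1.2 and 1.3 from Proposition 1.4. In Section 3 we study a single bump. In Section 4 we give the degree argument which proves Proposition 1.4.

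## 2. Normalized solutions

### 2.1. Preliminaries

If (1.2) holds for all $s\neq0$, we put $\tilde G=G$. Under (g2′) we put $\tilde G=G$ for $|s|\ge s_0$ and
$$\tilde G(s)=G(\pm s_0)|s/s_0|^{p_\pm}\quad\text{for }0\le\pm s\le s_0,\qquad p_\pm=\frac{\pm s_0\,g(\pm s_0)}{G(\pm s_0)}\in[\alpha,\beta].$$
Then $\tilde g=\tilde G'$ is continuous and satisfies (1.2) for all $s\ne0$. After decreasing $\gamma$ we have $\gamma\le1$, $\gamma<\alpha-2$ and $|g(s)-\tilde g(s)|\le C|s|^{1+\gamma}$ on $\mathbb R$.

For $\lambda>0$ define $A_\pm(\lambda)>0$ by $\tilde G(\pm A_\pm)=\lambda A_\pm^2$. By (1.2) these are well defined $C^1$ functions, and
$$\frac1{\beta-2}\le\frac{d\log A_\pm}{d\log\lambda}\le\frac1{\alpha-2}. \tag{2.1}$$
We set
$$h_\lambda(s)=\frac{g(A_+s)}{\lambda A_+},\qquad\Lambda_\lambda=\frac{A_+}{A_-},\qquad m_\pm(\lambda)=\lambda^{-N/2}A_\pm^2 .$$
If $-\Delta\hat u+\hat u=h_\lambda(\hat u)$, then $u(x)=A_+\hat u(\sqrt\lambda\,x)$ solves $-\Delta u+\lambda u=g(u)$, and
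$$\|u\|_2^2=m_+(\lambda)\|\hat u\|_2^2,\qquad\|\nabla u\|_2^2=\lambda m_+(\lambda)\|\nabla\hat u\|_2^2. \tag{2.2}$$

**Lemma 2.1.** *If $\tilde G=G$, then $(h_\lambda,\Lambda_\lambda)$ is $0$-admissible for all $\lambda>0$. Under (g2′) it is $\varepsilon_0$-admissible for all large $\lambda$.*

*Proof.* We have $(h_\lambda)_\pm(s)=\pm g(\pm A_\pm s)/(\lambda A_\pm)$. The same expression with $\tilde g$ in place of $g$ defines $f_\pm\in\mathcal F$. The difference is at most $C\lambda^{-1}A_\pm^\gamma s^{1+\gamma}$. By (2.1) and $\gamma<\alpha-2$, we have $\lambda^{-1}A_\pm^\gamma\to0$ as $\lambda\to\infty$. ∎

### 2.2. Infinitely many solutions: Proof of Theorem 1.2

Put $\nu=\frac N2-\frac2{\alpha-2}>0$. By (2.1), $d\log m_\pm/d\log\lambda\le-\nu$. Hence there is a unique $\lambda^*=\lambda^*(k)$ with
$$k^2\max\{m_+(\lambda^*),m_-(\lambda^*)\}=m,$$
and $\lambda^*\to\infty$ as $k\to\infty$. Replacing $g(s)$ by $-g(-s)$ if necessary, we may assume $A_+(\lambda^*)\ge A_-(\lambda^*)$.

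Fix $D>1$ with $D^\nu>C_0$ and let $J=[\lambda^*/D,D\lambda^*]$. By (2.1), $\Lambda_\lambda\ge D^{-1/(\alpha-2)}$ on $J$. By Lemma 2.1, Proposition 1.4 applies for large $k$. Under (g2), how large $k$ must be does not depend on $m$.

By (1.3) and (2.2), the rescaled solutions have mass at least $C_0^{-1}D^\nu m>m$ at $\lambda=\lambda^*/D$. They have mass at most $C_0D^{-\nu}m<m$ at $\lambda=D\lambda^*$. Since $\mathcal C$ is connected, one of them, $(\lambda_k,u_k)$, has mass $m$.

We have $\lambda_k\to\infty$ and $\|\nabla u_k\|_2^2\ge C_0^{-2}\lambda_km$. Testing the equation with $u_k$ and using the Pohozaev identity gives
$$\|\nabla u_k\|_2^2=N\int\Big(\frac12g(u_k)u_k-G(u_k)\Big).$$
Since $\frac12g(s)s-G(s)\ge(\frac\alpha2-1)G(s)-Cs^2$, it follows that
$$I(u_k)\ge\Big(\frac12-\frac2{N(\alpha-2)}\Big)\|\nabla u_k\|_2^2-Cm\to\infty.\qquad∎$$

### 2.3. Continua: Proof of Theorem 1.3

Here $\tilde G=G$, and $\Lambda_\lambda$ has a positive minimum on $J$. So Proposition 1.4 applies for large $k$, and rescaling gives the required set.

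If $G(s)\le CG(-s)$ for $s>0$, with $C\ge1$, then $G(A_-)/A_-^2\le C\lambda$. By (2.1), $A_-\le C^{1/(\alpha-2)}A_+$. Thus $\Lambda_\lambda$ is bounded below on $(0,\infty)$, and the bound for $k$ is independent of $J$. ∎

## 3. Single bumps

From now on $c,C$ denote positive constants depending only on $N,\alpha,\beta,\gamma$. We write $a\asymp b$ if $cb\le a\le Cb$, and we set $\delta=\gamma/4$.

### 3.1. Preliminaries

The Green function $K$ of $-\Delta+1$ is positive and radial. For large $r=|x|$,
$$K(r)=c_Nr^{-\frac{N-1}2}e^{-r}\big(1+O(r^{-1})\big),\qquad K'(r)=-K(r)\big(1+O(r^{-1})\big). \tag{3.1}$$
Put $\kappa(x)=(1+|x|)^{-\frac{N-1}2}e^{-|x|}$. Then $K+|\nabla K|+|D^2K|\le C\kappa$ for $|x|\ge1$, and
$$\kappa(x-y)\le\kappa(x)(1+|y|)^Ne^{|y|}. \tag{3.2}$$

We call a function *symmetric* if it is even in $x_2$ and radial in $(x_3,\dots,x_N)$. Let $X$ be the Banach space of symmetric $v\in C^1(\mathbb R^N)$ with
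$$\|v\|_X=\sup\frac{|v|+|\nabla v|}{\kappa}<\infty .$$
Let $Y_b$ be the set of symmetric measurable functions $\nu$ with $|\nu|\le be^{-(1+\delta)|x|}$.

**Lemma 3.1.** *If $\nu_j\in Y_b$ and $\nu_j\rightharpoonup\nu$ in $L^2$, then $K*\nu_j\to K*\nu$ in $X$. In particular, $K*Y_b$ is compact in $X$.*

*Proof.* By (3.2) and the local integrability of $K$ and $\nabla K$, the part of $\nu_j$ outside $B_R$ contributes a term whose norm in $X$ tends to $0$ as $R\to\infty$, uniformly in $j$. So we may assume that the $\nu_j$ are supported in $B_R$.

Elliptic estimates give convergence in $C^1_{loc}$. For $|x|\ge R+1$, the functions $y\mapsto K(x-y)/\kappa(x)$ and $y\mapsto\nabla K(x-y)/\kappa(x)$ form a bounded equicontinuous family on $B_R$. Weak convergence is uniform on such a family. ∎

The set $\mathcal F$ is not compact, so we enlarge it. Let $\mathcal G$ be the set of locally Lipschitz functions $F\ge0$ on $[0,\infty)$ with $F(1)=1$ and $\alpha F\le sF'\le\beta F$ a.e. For these functions $F/s^\alpha$ is nondecreasing and $F/s^\beta$ is nonincreasing. The set $\mathcal G$ is compact under locally uniform convergence.

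For $F\in\mathcal G$ and a positive $C^1$ function $v$, we write $\mu\sim F'(v)$ if
$$\alpha F(v)\le\mu v\le\beta F(v)\quad\text{and}\quad\mu\nabla v=\nabla\big(F(v)\big)\qquad\text{a.e.} \tag{3.3}$$
For $f\in\mathcal F$ we have $f(v)\sim F'(v)$. The relation (3.3) is convex in $\mu$. It passes to the limit if $F_j\to F$ in $\mathcal G$, $v_j\to v>0$ in $C^1_{loc}$, and $\mu_j\rightharpoonup\mu$ in $L^2_{loc}$.

### 3.2. Radial solutions

Let $\mathcal K$ be the set of all positive radial $U\in X$ such that $\mu=-\Delta U+U$ satisfies $\mu\sim F'(U)$ for some $F\in\mathcal G$.

**Lemma 3.2.** *The set $\mathcal K$ is compact in $X$. For $U\in\mathcal K$ and any associated $F$, we have:*

(i) *$F(U(0))\ge\frac12U(0)^2$;*

(ii) *$0<\mu\le Ce^{-(\alpha-1)|x|}$, and $\mu\ge c$ on $B_c$;*

(iii) *$U\asymp\kappa$, and for each $\rho>0$ there is $c_\rho>0$, independent of $U$, with $-U'\ge c_\rho\kappa$ for $|x|\ge\rho$.*

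*Proof.* **Step 1: Monotonicity.** By (3.3), the function $E=\frac12U'^2+F(U)-\frac12U^2$ satisfies $E'=-\frac{N-1}rU'^2$. It tends to $0$ at infinity, so $E\ge0$. This gives (i).

If $U'(r_0)=0$, then $F(U)\ge\frac12U^2$ at $r_0$. Since $\alpha>2$, we get $\mu>U$ near $r_0$, so $r^{N-1}U'$ is strictly decreasing there. Starting from $r_0=0$, we conclude that $U'<0$ on $(0,\infty)$.

**Step 2: Uniform decay.** Let $\xi$ be the positive solution of $F(\xi)=\frac12\xi^2$. Then $c\le\xi\le1$, and $\{U\ge\xi\}$ is a ball $\overline{B_R}$. In this ball $-\Delta U\ge(\frac\alpha2-1)U$. Hence its first Dirichlet eigenvalue is at least $\frac\alpha2-1$, and $R\le C$.

For $r\ge R$, the inequality $E\ge0$ gives
$$U'^2\ge U^2\big(1-(U/\xi)^{\alpha-2}\big). \tag{3.4}$$
Integrating, we get $r-R\le\log(\xi/U)+C$. Thus $U\le Ce^{-r}$ for $r\ge R$.

**Step 3: Uniform bound.** Test the equation with $U$ and with $x\cdot\nabla U$. By (3.3),
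$$\int U^2=N\int F(U)-\frac{N-2}2\int\mu U\ge\Big(N-\frac{N-2}2\beta\Big)\int F(U).$$
The last constant is positive because $\beta<2^*$. By Step 2 and $F(s)\ge s^\alpha$ for $s\ge1$,
$$\int U^2\le C+C\Big(\int F(U)\Big)^{2/\alpha}.$$
Hence $\|U\|_{H^1}^2=\int\mu U\le\beta\int F(U)\le C$. Since $\mu\le\beta(U^{\alpha-1}+U^{\beta-1})$, the usual subcritical bootstrap gives $\|U\|_{C^1}\le C$.

**Step 4: Conclusion.** Steps 2 and 3, together with $U(0)\ge\xi$, give (ii). As $U=K*\mu$, Lemma 3.1 and the closedness of (3.3) show that $\mathcal K$ is compact, and (ii) gives $U\asymp\kappa$. The bound on $U'$ follows from (3.4) for large $r$. On compact subsets of $(0,\infty)$ it follows from Step 1 and the compactness of $\mathcal K$. ∎

### 3.3. Isolation and degree

We use the following properties of the continuous Steiner symmetrization $w^t$, $t\ge0$, in a given direction.

**Proposition 3.3** (Brock [5]; part (ii) is Theorems 6.1 and 6.2 there). *Let $w\ge0$ be Lipschitz with constant $L_0$ and supported in $B_R$.*

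(i) *The function $w^t$ is Lipschitz, supported in $B_R$, and equimeasurable with $w$. It satisfies $|w^t-w|\le L_0Rt$ and $\|\nabla w^t\|_2\le\|\nabla w\|_2$. Also $\phi(w)^t=\phi(w^t)$ for continuous nondecreasing $\phi$ with $\phi(0)=0$.*

(ii) *Suppose that $w$ is $C^1$ on $\{w>0\}$, and that $\|\nabla w\|_2^2-\|\nabla w^t\|_2^2=o(t)$ as $t\to0$ for every direction. Then $\{0<w<\max w,\ \nabla w\ne0\}$ is an at most countable union of disjoint annuli $\{r_i<|x-z_i|<R_i\}$, $r_i\ge0$. On each of them $w$ is a decreasing function of $|x-z_i|$.*

We fix $Z=\partial_1e^{-|x|^2}$.

**Lemma 3.4.** *There is $\eta>0$ such that $\mathcal O=\{v\in X:\operatorname{dist}(v,\mathcal K)<\eta\}$ has the following properties.*

(i) *Every $v\in\overline{\mathcal O}$ satisfies $v\asymp\kappa$ and $\int Z\,\partial_1v\ge c$.*

(ii) *Let $v\in\overline{\mathcal O}$, $\tau\in\mathbb R$, $F\in\mathcal G$ and $\mu\sim F'(v)$. If $-\Delta v+v=\mu+\tau Z$ and $\int Zv=0$, then $\tau=0$ and $v\in\mathcal K$.*

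*Proof.* Part (i) follows from Lemma 3.2 (iii) for small $\eta$. In (ii), testing the equation with $\partial_1v$ and using (3.3) gives $\tau\int Z\partial_1v=0$. Hence $\tau=0$.

Suppose that (ii) fails for arbitrarily small $\eta$. Then there are solutions $v_j\notin\mathcal K$ with $v_j\to U\in\mathcal K$ and $F_j\to F$. The limit $U$ solves the equation associated with this $F$. By Lemma 3.2 (i) and (iii), there is $\rho>0$ such that, for large $j$, the function $v=v_j$ satisfies
$$\Delta v<0\ \text{ a.e. in }B_\rho,\qquad x\cdot\nabla v<0\ \text{ for }|x|\ge\rho/2. \tag{3.5}$$
We fix such a $j$ and show that $v\in\mathcal K$.

**Step 1: The chain rule.** Put $W(s)=F_j(s)-\frac12s^2$. We have $v\in W^{2,q}_{loc}$ for all $q<\infty$, so $\Delta v=0$ a.e. on the critical set of $v$. By (3.5) this set has measure zero. Consequently preimages of null sets under $v$ are null. By (3.3), for a.e. $x$ the function $W$ is differentiable at $v(x)$ and $W'(v(x))=-\Delta v(x)$.

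**Step 2: The Dirichlet integral is stationary.** For small $\epsilon>0$ let $w=(v-\epsilon)_+$ and $\Omega=\{v>\epsilon\}$. The set $\Omega$ is a $C^1$ domain contained in a ball of radius $C|\log\epsilon|$. Put $D_\epsilon(t)=\|\nabla w\|_2^2-\|\nabla w^t\|_2^2\ge0$. By convexity,
$$-\tfrac12D_\epsilon(t)\ge\int_\Omega\nabla v\cdot\nabla(w^t-w)=\int_\Omega W'(v)(w^t-w)-\int_{\partial\Omega}|\nabla v|\,w^t .$$
On $\partial\Omega$ we have $w^t\le C|\log\epsilon|\,t$. Moreover
$$\int_{\partial\Omega}|\nabla v|=\int_{\{v\le\epsilon\}}\Delta v\le\int_{\{v\le\epsilon\}}v\le C\sqrt\epsilon .$$
Next, use $w^t-w=O(t)$, Step 1, dominated convergence and equimeasurability. They give
$$\int_\Omega W'(v)(w^t-w)+o(t)=\int_\Omega\big[W(\epsilon+w^t)-W(\epsilon+w)\big]=-\int_{\Omega^c}\big[W(\epsilon+w^t)-W(\epsilon)\big].$$
The right-hand side is nonnegative for small $t$, because $W$ is decreasing near $0$. Thus
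$$\limsup_{t\to0}D_\epsilon(t)/t\le C\sqrt\epsilon\,|\log\epsilon| .$$

Let $\epsilon<\epsilon'$, and write $w=(v-\epsilon')_++\min\{w,\epsilon'-\epsilon\}$. Applying Proposition 3.3 (i) to the second term gives $D_{\epsilon'}(t)\le D_\epsilon(t)$. Letting $\epsilon\to0$, we obtain $D_{\epsilon'}(t)=o(t)$ for every small $\epsilon'$ and every direction.

**Step 3: Conclusion.** Apply Proposition 3.3 (ii) to $(v-\epsilon')_+$. By (3.5), the set $\{v>\epsilon'\}\setminus\overline{B_\rho}$ is connected and contains no critical point. So it lies in a single annulus.

If the inner radius of this annulus were positive, its inner sphere would consist of critical points and would lie in $B_\rho$. The integral of $\Delta v$ over the enclosed ball would then vanish, contradicting (3.5). So the inner radius is $0$. Letting $\epsilon'\to0$, we see that $v$ is radial and strictly decreasing about a point $z$.

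Since $v$ is symmetric, $z=z_1e_1$. The function $Z$ is odd in $x_1$ and negative for $x_1>0$. Therefore $\int Zv=0$ forces $z_1=0$. Hence $v\in\mathcal K$, a contradiction. ∎

For $f\in\mathcal F$ define
$$\mathcal T_f(v,\tau)=\Big(v-K*(f(v)+\tau Z),\ \int Zv\Big),\qquad(v,\tau)\in\overline{\mathcal O}\times[-1,1].$$
By Lemma 3.1, this is a compact perturbation of the identity in $X\times\mathbb R$.

**Corollary 3.5.** *For every $f\in\mathcal F$, $\deg(\mathcal T_f,\mathcal O\times(-1,1),0)=\pm1$.*

*Proof.* By Lemma 3.4 there are no zeros on the boundary. Since $\mathcal F$ is convex, we may take $f(s)=\alpha s^{\alpha-1}$. By Kwong's theorem [14], the positive radial solution $U$ is then unique, so $(U,0)$ is the only zero. The map $\mathcal T_f$ is $C^1$ on $\mathcal O\times(-1,1)$, since $v\asymp\kappa$ there.

The kernel of $-\Delta+1-f'(U)$ is spanned by $\partial_1U,\dots,\partial_NU$; see [14] and [6, Lemma 2.1]. Let $(\varphi,\tau)$ lie in the kernel of $\mathcal T_f'(U,0)$. Testing with $\partial_1U$ gives $\tau=0$. By symmetry $\varphi$ is a multiple of $\partial_1U$, and $\int Z\varphi=0$ gives $\varphi=0$. So the zero is nondegenerate. ∎

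## 4. Degree argument

Let $(h,\Lambda)$ be $\varepsilon$-admissible with $\varepsilon\le1$ and $\Lambda\ge k^{-1/4}$. Let $M\ge1$ be a constant, to be fixed in Lemma 4.5. The symbol $o(\cdot)$ refers to $k\to\infty$ with $M$ fixed, and is uniform in all other data.

### 4.1. Configurations

We set
$$\vartheta=\frac\pi k,\qquad n=\Big\lfloor\frac k{2\pi}\Big\rfloor-1,\qquad\omega=\frac12-n\sin\vartheta,\qquad\sigma=\frac12\log k+\log\Lambda,\qquad\ell=\frac\sigma\omega .$$
For large $k$ we have $\vartheta\le\omega\le3\vartheta$, $\sigma\ge\frac14\log k$ and $|\log\Lambda|\le\sigma$. Hence
$$\ell\asymp k\sigma,\qquad 1/\ell=o(1/k),\qquad k+\Lambda+\Lambda^{-1}\le e^{o(\ell)}. \tag{4.1}$$

Let $\mathcal I=\{0,1,\dots,n,*\}$. For $z\in[-1,1]^{\mathcal I}$ put
$$L=2^{z_0}\ell,\qquad r_0=\frac L{2\sin\vartheta},\qquad r_j=r_{j-1}+L+\log k-Mz_j\quad(1\le j\le n).$$
With $e_*=(\cos\vartheta,\sin\vartheta,0,\dots,0)$, define
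$$p_j=r_je_1\quad(0\le j\le n),\qquad p_*=\big(r_n\cos\vartheta+z_*\sqrt\ell\big)e_* .$$
Let $\mathcal P$ be the union of the $\Gamma_k$-orbits of these points. It has $k(n+2)$ elements. We put $a_p=-1/\Lambda$ on the orbit of $p_*$, and $a_p=1$ on the other orbits.

Let $p_j'$ be the rotation of $p_j$ by the angle $2\vartheta$. We call the pairs
$$\{p_{j-1},p_j\},\qquad\{p_j,p_j'\},\qquad\{p_n,p_*\}$$
and their images under $\Gamma_k$ the *bonds*.

**Lemma 4.1.** *For large $k$ we have $|p_0-p_0'|=L$ and $|p_j-p_j'|\ge L+cj\sigma$. The distance $d_*=|p_n-p_*|$ satisfies*
$$d_*=r_n\sin\vartheta+O(1)=L-\omega L+\tfrac12\log k+O(M). \tag{4.2}$$
*Distinct points of $\mathcal P$ are at distance at least $(1-o(1))L$. If they do not form a bond, their distance is at least $1.4L$.*

*Proof.* We have $|p_j-p_j'|=2r_j\sin\vartheta\ge L+2jL\sin\vartheta$ and $L\sin\vartheta\asymp\sigma$. Also $d_*^2=r_n^2\sin^2\vartheta+z_*^2\ell$, and
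$$r_n\sin\vartheta=\tfrac L2+\big(\tfrac12-\omega\big)(L+\log k)+O(M).$$
This gives (4.2). In particular $d_*=(1+o(1))L$ and $|p_*|=r_n+o(L)$.

Two points with radii $r,r'$ and angle $\varphi$ between them have squared distance $(r-r')^2+4rr'\sin^2(\varphi/2)$. For a pair which is not a bond, either both terms are at least $(1-o(1))L^2$, or one of them is at least $(4-o(1))L^2$. ∎

### 4.2. A system for the bumps

For $p\in\mathcal P$, let $\mathcal R_p$ be the rotation of the $(x_1,x_2)$ plane which takes $e_1$ to $p/|p|$. For a symmetric function $\varphi$ put $\varphi^p(x)=\varphi(\mathcal R_p^{-1}(x-p))$. The Voronoi cell of $p$ is
$$V_p=\{x:\ |x-p|\le|x-q|\ \text{ for all }q\in\mathcal P\}.$$

Our unknowns are $z$ and $(v_i,\tau_i)\in\overline{\mathcal O}\times[-1,1]$, $i\in\mathcal I$. For $p$ in the orbit of $p_i$ we write $v^p=(v_i)^p$ and $\tau_p=\tau_i$. We define
$$u=\sum_{p\in\mathcal P}a_pv^p,\qquad\mu^p=a_p^{-1}\mathbf 1_{V_p}\,h(u).$$
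The function $u$ is $\Gamma_k$-invariant. Hence there are symmetric functions $\mu_i$ such that $\mu^p=(\mu_i)^p$ on the orbit of $p_i$.

Let $f_\pm\in\mathcal F$ be as in the definition of admissibility. Put $f_*=f_-$, and $f_i=f_+$ for $i\ne*$. For $\theta\in[0,1]$ we consider the system
$$v_i=K*\big(\theta\mu_i+(1-\theta)f_i(v_i)+\tau_iZ\big),\qquad\int Zv_i=0\qquad(i\in\mathcal I). \tag{$\Sigma_\theta$}$$
A solution of $(\Sigma_1)$ satisfies
$$-\Delta u+u=h(u)+\sum_pa_p\tau_pZ^p. \tag{4.3}$$

**Lemma 4.2.** *For large $k$, all $z$ and all $v_i\in\overline{\mathcal O}$, the function $w=u/a_p$ satisfies*
$$|w-v^p|+|\nabla w-\nabla v^p|\le e^{o(\ell)}e^{-\max\{|x-p|,\,0.4L\}}\qquad\text{in }V_p. \tag{4.4}$$
*Moreover $\mu_i\in Y_C$.*

*Proof.* For $x\in V_p$ and $q\ne p$ we have $|x-q|\ge\max\{|x-p|,\frac12|p-q|\}$. So (4.4) follows from (4.1) and Lemma 4.1. In particular, in $V_p$,
$$|w|\le C\exp\Big(-\frac{1+\delta}{1+2\delta}|x-p|\Big),\qquad w\ge-e^{-c\ell},$$
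where the second inequality uses $v^p>0$.

In $V_p$ we have $\mu^p=h_\pm(w)$, where $\pm$ is the sign of $a_p$. Where $w\ge0$, admissibility gives $|h_\pm(w)|\le Cw^{1+\gamma}$. Where $w<0$, we have $h_\pm(w)=-\Lambda^{\mp1}h_\mp(\Lambda^{\pm1}|w|)$. Since $|w|\le e^{-c\ell}$ there,
$$|h_\pm(w)|\le e^{o(\ell)}|w|^{1+\gamma}\le|w|^{1+2\delta}.$$
In both cases $|\mu^p|\le Ce^{-(1+\delta)|x-p|}$. ∎

The functions $\mu_i$ depend continuously on $(v_i)_{i\in\mathcal I}$, $z$, $h$ and $\Lambda$, in the sense of convergence almost everywhere. By Lemmas 3.1 and 4.2, the right-hand sides of $(\Sigma_\theta)$ are therefore continuous compact maps.

**Lemma 4.3.** *There is $c_1>0$, independent of $M$, such that the following holds for small $\varepsilon$ and large $k$. Every solution of $(\Sigma_\theta)$ has $v_i\in\mathcal O$ and $|\tau_i|<1$, and $\nu_i=-\Delta v_i+v_i$ satisfies*
$$c_1\le\int e^{e\cdot x}\nu_i(x)\,dx\le c_1^{-1}\qquad\text{for all unit vectors }e. \tag{4.5}$$

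*Proof.* Take any sequence of solutions with $\varepsilon\to0$ and $k\to\infty$, and any sequence of indices $i$. We pass to subsequences freely. By Lemmas 3.1 and 4.2, $v_i\to v\in\overline{\mathcal O}$ in $X$. We may also assume that $\tau_i\to\tau$, that $\theta$ converges, and that the primitives of $f_i$ converge to some $F\in\mathcal G$.

In coordinates centered at $p_i$ the cells exhaust $\mathbb R^N$. By (4.4), $w\to v$ in $C^1_{loc}$. Hence $\mu_i-f_i(w)\to0$ locally uniformly.

The weak limits of $f_i(w)$ and of $f_i(v_i)$ both satisfy (3.3) for $F$ and $v$. So does any convex combination of them. Thus
$$-\Delta v+v=\mu+\tau Z,\qquad\mu\sim F'(v),\qquad\int Zv=0 .$$
By Lemma 3.4, $\tau=0$ and $v\in\mathcal K$. The integrals in (4.5) converge to $\int e^{e\cdot x}\mu$, uniformly in $e$. By Lemma 3.2 (ii), these limits are $\asymp1$. The lemma follows by contradiction. ∎

### 4.3. Forces

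We define the force on the bump at $p$, and its radial component, by
$$\Phi_p=a_p^2\tau_p\int Z^p\nabla v^p,\qquad\Phi_i=\frac{p_i}{|p_i|}\cdot\Phi_{p_i}=a_{p_i}^2\tau_i\int Z\,\partial_1v_i .$$
By Lemma 3.4 (i), $\Phi_i=0$ if and only if $\tau_i=0$. We write $e_{pq}=(q-p)/|q-p|$.

**Lemma 4.4.** *Let $\varepsilon$ be small and $k$ large. For every solution of $(\Sigma_1)$,*
$$\Phi_p=\sum_{q:\ \{p,q\}\text{ is a bond}}c_{pq}\big(e_{pq}+O(1/\ell)\big)+O\big(e^{-(1+\delta)L}\big). \tag{4.6}$$
*The coefficients $c_{pq}=c_{qp}$ are $\Gamma_k$-invariant, and*
$$\frac{c_{pq}}{a_pa_q}\asymp K(|p-q|)$$
*with constants independent of $M$.*

*Proof.* **Step 1: A Pohozaev identity for translations.** Let $\nu^p=\mu^p+\tau_pZ^p=-\Delta v^p+v^p$. Since $\int\nu^p\nabla v^p=0$, we have $\Phi_p=-a_p^2\int\mu^p\nabla v^p$. Put $H(s)=\int_0^sh$. Then
$$a_p\int\mu^p\nabla u=\int_{V_p}h(u)\nabla u=\int_{\partial V_p}H(u)\,\mathbf n .$$
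Combining the two identities,
$$\Phi_p=\sum_{q\ne p}a_pa_q\int\mu^p\nabla v^q-\int_{\partial V_p}H(u)\,\mathbf n. \tag{4.7}$$

On $\partial V_p$ we have $|x-p|\ge(\frac12-o(1))L$ and $|H(u)|\le e^{o(\ell)}e^{-(2+\gamma)|x-p|}$. Since $V_p$ is convex, the boundary integral is at most $e^{-(1+2\delta-o(1))L}$.

By (3.2) and Lemma 4.2, $|\int\mu^p\nabla v^q|\le Ce^{-|p-q|}$. Hence (4.7) gives $|\tau_p|\le e^{-(1-o(1))L}$. We may therefore replace $\mu^p$ by $\nu^p$ in (4.7), with an error $O(e^{-(1+\delta)L})$. By Lemma 4.1 and $\delta\le\frac14$, we may also drop all pairs which are not bonds, with the same error.

**Step 2: One bond.** Let $d=|p-q|$ and $e=e_{pq}$. Since $v^q=K*\nu^q$,
$$\int\nu^p\nabla v^q=\iint\nabla K(-de+x-y)\,\nu^p(p+x)\,\nu^q(q+y)\,dx\,dy .$$
For $|\zeta|\le\sqrt d$, (3.1) gives
$$\nabla K(-de+\zeta)=K(d)\,e^{e\cdot\zeta}\Big(e+O\Big(\frac{1+|\zeta|^2}d\Big)\Big).$$
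The functions $\nu_i$ belong to $Y_C$. By (3.2) and the local integrability of $\nabla K$, the region $|x-y|>\sqrt d$ contributes $O(K(d)e^{-c\sqrt d})$. We obtain (4.6) with
$$c_{pq}=a_pa_qK(d)\int e^{e\cdot x}\nu^p(p+x)\,dx\int e^{-e\cdot y}\nu^q(q+y)\,dy .$$
This expression is symmetric in $p$ and $q$, and (4.5) gives its size. ∎

We combine the radial forces as follows:
$$S_j=\sum_{i=0}^{j-1}\Phi_i\quad(1\le j\le n),\qquad S_*=\Phi_*,\qquad S_0=\sum_{i=0}^n\Phi_i+\Phi_*\cos\vartheta .$$
The vector $S=(S_i)_{i\in\mathcal I}$ vanishes if and only if all the $\tau_i$ vanish.

**Lemma 4.5.** *There is $M\ge1$ such that, for small $\varepsilon$ and large $k$, every solution of $(\Sigma_1)$ satisfies*
$$z_iS_i>0\quad\text{whenever }|z_i|=1\qquad(i\in\mathcal I).$$

*Proof.* Put
$$T=K(L),\qquad T_j=c_{p_jp_j'},\qquad R_j=c_{p_{j-1}p_j},\qquad Q=-c_{p_np_*},\qquad R_0=0 .$$
By Lemmas 4.1 and 4.4 and by (3.1), the numbers $T_j$, $Q$ and $R_j$ ($j\ge1$) are positive, and
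$$T_0\asymp T,\qquad T_j\le Ce^{-cj\sigma}T,\qquad R_j\asymp e^{Mz_j}\frac Tk. \tag{4.8}$$
These constants do not depend on $M$. Since $Q\asymp\Lambda^{-1}K(d_*)$, formula (4.2) gives
$$\log\frac QT=\omega L-\sigma+O(M)=(2^{z_0}-1)\sigma+O(M). \tag{4.9}$$
In particular, $Q$ and $T/k$ are both $e^{-(1+o(1))L}$. So the last term in (4.6) is negligible compared with them, even after summation over $\mathcal I$.

We note that
$$e_*\cdot(p_*-p_n)=z_*\sqrt\ell,\qquad e_1\cdot(p_n-p_*)=r_n\sin^2\vartheta-z_*\sqrt\ell\cos\vartheta .$$
Up to the error terms, (4.6) therefore reads
$$\begin{aligned}
\Phi_j&=R_{j+1}-R_j-2T_j\sin\vartheta\qquad(0\le j<n),\\
\Phi_n&=-R_n-2T_n\sin\vartheta+\frac{2Q}{d_*}\big(r_n\sin^2\vartheta-z_*\sqrt\ell\cos\vartheta\big),\\
\Phi_*&=\frac{2Q}{d_*}\,z_*\sqrt\ell .
\end{aligned}$$
By (4.8), $\sum_j(T_j+R_j)\le Ce^MT$. By (4.1), the errors in $\Phi_0,\dots,\Phi_{n-1}$ add up to $o(T/k)$. The error in $\Phi_n$ is $o((T+Q)/k)$, and the error in $\Phi_*$ is $O(Q/\ell)$.

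**Step 1: The rays.** For $1\le j\le n$,
$$S_j=R_j-2\sin\vartheta\sum_{i<j}T_i+o(T/k),\qquad\sin\vartheta\sum_{i<j}T_i\asymp\frac Tk .$$
By (4.8), we can fix $M$ so large that $S_j>0$ for $z_j=1$ and $S_j<0$ for $z_j=-1$.

**Step 2: The negative bump.** We have
$$S_*=\frac{2Q}{d_*}\big(z_*\sqrt\ell+O(1)\big).$$
This has the sign of $z_*$ when $|z_*|=1$.

**Step 3: The scale.** In $S_0$ the terms $R_j$ and the terms containing $z_*$ cancel. Since $r_n\sin\vartheta/d_*\to1$,
$$S_0=2\sin\vartheta\Big((1+o(1))Q-\sum_{j=0}^nT_j+o(T)\Big),\qquad\sum_{j=0}^nT_j\asymp T .$$
We have $\sigma\to\infty$. By (4.9), $Q/T\to\infty$ for $z_0=1$ and $Q/T\to0$ for $z_0=-1$. Hence $z_0S_0>0$ in both cases. ∎

### 4.4. Proof of Proposition 1.4

We fix $M$ as in Lemma 4.5. Then we choose $\varepsilon_0$ and $k_0$ so that Lemmas 4.1–4.5 hold. Let
$$\mathcal U=\big(\mathcal O\times(-1,1)\big)^{\mathcal I}\times(-1,1)^{\mathcal I}.$$
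For $\lambda\in J$, define $\Psi_\lambda$ on $\overline{\mathcal U}$, using the pair $(h_\lambda,\Lambda_\lambda)$, by
$$\Psi_\lambda\big((v_i,\tau_i)_i,z\big)=\Big(\Big(v_i-K*(\mu_i+\tau_iZ),\ \int Zv_i\Big)_i,\ S\Big).$$
This is a continuous family of compact perturbations of the identity. By Lemmas 4.3 and 4.5, it has no zeros on $\partial\mathcal U$.

**Step 1: $\deg(\Psi_\lambda,\mathcal U,0)=\pm1$.** We first replace the last component by $(1-t)S+tz$, $t\in[0,1]$. A zero of this homotopy solves $(\Sigma_1)$. So Lemmas 4.3 and 4.5 keep it away from $\partial\mathcal U$.

Next, with last component $z$, we deform $(\Sigma_1)$ into $(\Sigma_0)$. By Lemma 4.3, no zero reaches $\partial\mathcal U$. The resulting map is the product of the maps $\mathcal T_{f_i}$, $i\in\mathcal I$, and the identity in $z$. By Corollary 3.5 and the product formula, its degree is $\pm1$.

**Step 2: Continuation.** By the Leray–Schauder continuation theorem [15], there is a compact connected set of zeros of $\Psi$ in $J\times\mathcal U$ which projects onto $J$. At each of these zeros all the $\tau_i$ vanish. By (4.3), $u=\sum_pa_pv^p$ solves $-\Delta u+u=h_\lambda(u)$. The function $u\in H^1(\mathbb R^N)$ depends continuously on $\lambda$ and on the unknowns. We let $\mathcal C$ be the image of the connected set.

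**Step 3: Properties of the solutions.** By Lemma 3.4 (i), $\|v_i\|_2\asymp\|\nabla v_i\|_2\asymp1$. The cross terms between different bumps add up to $o(1)$. Since $\Lambda^{-2}\le k^{1/2}$,
$$\|u\|_2^2\asymp\|\nabla u\|_2^2\asymp k(n+1)+k\Lambda^{-2}\asymp k^2 .$$
This is (1.3).

The function $u$ is bounded and $\Gamma_k$-invariant. By (4.4), $u(p_0)\ge c$ and $u(p_*)<0$, so $u$ changes sign.

A nonzero function in $H^1(\mathbb R^N)$ has at most one center of radial symmetry. For $u$, such a center would be fixed by $\Gamma_k$, and hence would be the origin. But the point $r_0e_*$ lies on the same sphere as $p_0$, and its distance from $\mathcal P$ is at least $0.4L$. Thus $u(r_0e_*)=o(1)$, while $u(p_0)\ge c$. Therefore $u$ is of type $k$. ∎
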